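\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ba{\mathbf{a}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\calF{\mathcal{F}}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\MCar}{MCar}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\vol}{vol}
\newcommand\car[2]{\Car_{#1}^{(#2)}}
\newcommand\mcar[2]{\MCar_{#1}^{(#2)}}

\title[The $k$-caracol polytope tiles a product of simplices]
{The $k$-caracol flow polytope tiles a product of two simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

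\begin{document}

\begin{abstract}
Yip proved that the flow polytope of the $k$-caracol graph with net flow
$(1,\ldots,1,-n)$ has normalized volume equal to a Fuss-Catalan number times a
power of $k$ and a power of $n$. We give a short proof from the definition of
the polytope: in suitable coordinates, $k(n-k)$ congruent copies of it tile a
product of two simplices. The only tool is the cycle lemma. The argument covers
Yip's two-parameter family of net flows, and it explains geometrically why the
$k$-multicaracol polytope is $k$ times as large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the paper~\cite{Y}, Yip introduced the $k$-caracol graphs $\car{n+1}{k}$,
which interpolate between the caracol graph of Benedetti et al.~\cite{BGHHKMY}
and the Pitman--Stanley graph. Her main theorem~\cite[Theorem 3.30]{Y} is the
case $x=y=1$ of the formula below, and the general case
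is~\cite[Theorem 4.2]{Y}. Here
$\Cat(a,b)=\frac1a\binom{a+b-1}{b}$ is the {\em rational Catalan number}, and
an exponent inside a vector indicates a repeated entry.

\medskip
\noindent{\bf Theorem~\ref{thm.main}.} Let $n>k\geq1$, $a=n-k$ and $b=ka-1$.
For real $x>0$ and $y\geq0$,
$$\vol\calF_{\car{n+1}{k}}(x^k,y^{a},-kx-ay)
=\Cat(a,b)\cdot k^{b-1}x^b(kx+ay)^{a-1}.$$
In particular,
$\vol\calF_{\car{n+1}{k}}(1,\ldots,1,-n)=\Cat(a,b)\cdot k^{b-1}\cdot n^{a-1}$.
\medskip

The proof in~\cite{Y} begins with the generalized Lidskii formula of Baldoni and
Vergne~\cite{BV}, read as a count of {\em unified diagrams}. The diagrams are
sorted by level and truncated. The truncations are counted by a bijection with
labeled Dyck paths and a circular parking argument, their completions are
counted by partitioning multinomial coefficients along the orbits of a cyclic
group, and the levels are then summed. We are not aware of another proof for
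general $k$. For $k=1$, the formula is due to Benedetti et
al.~\cite[Theorem 6.15]{BGHHKMY}, and Jang and Kim~\cite{JK} extended it to
further net flows, again starting from the Lidskii formula.

Our proof needs neither the Lidskii formula nor any enumeration. A flow on
$\car{n+1}{k}$ is determined by a $k\times a$ matrix and a vector of length $a$,
each lying in a simplex. Such a pair comes from a flow exactly when two
sequences, one indexed by the rows and one by the columns, have nonnegative
partial sums. The rows and the columns can be rotated independently, so by the
cycle lemma the flows fill a fraction $\frac1k\cdot\frac1a$ of the product of
the two simplices. This is the formula.

Cyclic symmetry has a long history in this subject. The cycle lemma goes back to
Dvoretzky and Motzkin~\cite{DM}, and the real version used here is due to
Spitzer~\cite{S}. Pitman and Stanley~\cite[Section 2]{PS} pointed out that the
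product formula for the volume of their polytope follows from a continuous
ballot theorem for cyclically exchangeable increments. Ceballos, Padrol and
Sarmiento~\cite[Theorem 7.1]{CPS} triangulated a product of simplices of
dimensions $ka-1$ and $a-1$ by the cyclic shifts of rational Dyck paths, and
their shift is our column rotation at $y=0$. Von Bell~\cite{vB} studied cyclic
subdivisions of products of two simplices by means of flow polytopes with unit
flow. Finally, cyclic groups of orders $a$ and $k$ both occur in Yip's
proof~\cite[Theorems 3.18 and 3.26]{Y}, where they act on parking preferences
and on diagrams. What we add is the observation that the two groups act
together on one product of simplices, with the $k$-caracol polytope itself as a
fundamental domain.

Section~\ref{sec.kcaracol} contains the definitions and the whole proof of
Theorem~\ref{thm.main}. In Section~\ref{sec.mcar}, we use the same picture to
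recover the volume at unit flow and the volume of the $k$-multicaracol polytope,
and we address a question from the end of~\cite{Y}.

\section{Volume of the $k$-caracol polytope}\label{sec.kcaracol}

Throughout, we fix integers $n>k\geq1$ and real numbers $x>0$ and $y\geq0$. We
put $a=n-k$ and $b=ka-1$, and write $[p]=\{1,\ldots,p\}$.

\subsection{The graphs and their flow polytopes}

\begin{defn}
The {\em $k$-caracol graph} $\car{n+1}{k}$ has vertex set $[n+1]$. Its directed
edges are
\begin{enumerate}
\item[(a)] the edges of the two paths $1\to\cdots\to k$ and
$k+1\to\cdots\to n$,
\item[(b)] the edges $(i,k+j)$ for $i\in[k]$ and $j\in[a]$,
\item[(c)] the edges $(k+j,n+1)$ for $j\in[a]$.
\end{enumerate}
\end{defn}
This is the graph of~\cite[Definition 2.1]{Y}. Note that $(k,k+1)$ is listed
under (b), and $(n,n+1)$ under (c). See Figure~\ref{fig.car}.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,
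  v/.style={circle,draw,inner sep=1.5pt,font=\footnotesize}]
\node[v] (n1) at (0,3) {$1$};
\node[v] (n2) at (2.2,3) {$2$};
\node[v] (n3) at (4.4,3) {$3$};
\node[v] (n4) at (0,1.3) {$4$};
\node[v] (n5) at (2.2,1.3) {$5$};
\node[v] (n6) at (4.4,1.3) {$6$};
\node[v] (n7) at (2.2,0) {$7$};
\foreach \i in {1,2,3} \foreach \j in {4,5,6} \draw[->] (n\i)--(n\j);
\foreach \j in {4,5,6} \draw[->] (n\j)--(n7);
\foreach \i/\j in {1/2,2/3,4/5,5/6} \draw[->,very thick,red] (n\i)--(n\j);
\node at (5.1,2.15) {$z_{ij}$};
\node at (4.1,0.5) {$w_j$};
\end{tikzpicture}
\caption{The graph $\car{7}{3}$. The flows on the thin edges determine the flows
on the two thick red paths.}
\label{fig.car}
\end{figure}

\begin{defn}
Let $G$ be a connected acyclic directed graph, and let $\ba$ be a real vector
indexed by its vertices, with sum zero. The {\em flow polytope} $\calF_G(\ba)$
consists of the vectors $f\in\bbR_{\geq0}^{E(G)}$ which satisfy the {\em
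conservation equations}: at each vertex, the outflow minus the inflow equals the
corresponding entry of $\ba$.

Volumes are {\em normalized} in the usual way. On an affine subspace of $\bbR^m$
parallel to a $d$-dimensional rational linear subspace $L$, we let $\vol$ be
Lebesgue measure, scaled so that a fundamental cell of the lattice
$L\cap\bbZ^m$ has volume $d!$. A flow polytope is measured in the solution space
of its conservation equations.
\end{defn}

\subsection{A product of two simplices}

\begin{defn}
Let $D$ be the set of pairs $(z,w)$, where $z=(z_{ij})$ is a nonnegative real
$k\times a$ matrix and $w=(w_1,\ldots,w_a)$ is a nonnegative real vector, such
that
\begin{equation}\label{eqn.D}
\sum_{i,j}z_{ij}=kx\qquad\hbox{and}\qquad\sum_j w_j=kx+ay.
\end{equation}
To a pair $(z,w)$ we attach the sequences $\bu=(u_1,\ldots,u_k)$ and
$\bv=(v_1,\ldots,v_a)$ given by
$$u_i=x-\sum_{j=1}^a z_{ij},\qquad v_j=y+\sum_{i=1}^k z_{ij}-w_j.$$
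The equations~\eqref{eqn.D} say precisely that $\bu$ and $\bv$ both sum to zero.
Call a sequence with sum zero {\em ballot} if all of its partial sums are
nonnegative, and let
$$P=\{(z,w)\in D\mid \bu\hbox{ and }\bv\hbox{ are ballot}\}.$$
\end{defn}

The polytope $D$ is the product of two dilated standard simplices, of dimensions
$b$ and $a-1$, so
\begin{equation}\label{eqn.volD}
\vol D=(a+b-1)!\cdot\frac{(kx)^b}{b!}\cdot\frac{(kx+ay)^{a-1}}{(a-1)!}
=a\Cat(a,b)\,(kx)^b(kx+ay)^{a-1}.
\end{equation}

\begin{lemma}\label{lem.coordinates}
Setting $z_{ij}=f_{(i,k+j)}$ and $w_j=f_{(k+j,n+1)}$ defines a volume-preserving
bijection from $\calF_{\car{n+1}{k}}(x^k,y^a,-kx-ay)$ to $P$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_{k-1}$ and $h_1,\ldots,h_{a-1}$ be the flows along the two
paths, in order, and put $g_0=g_k=h_0=h_a=0$. The conservation equations at the
vertices $i\in[k]$ and $k+j$ for $j\in[a]$ read
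$$g_i-g_{i-1}=u_i\qquad\hbox{and}\qquad h_j-h_{j-1}=v_j,$$
and they imply the equation at $n+1$. Given $(z,w)$, this system is solvable if
and only if $\bu$ and $\bv$ sum to zero. The solution is then unique:
$$g_i=u_1+\cdots+u_i,\qquad h_j=v_1+\cdots+v_j.$$
It is nonnegative if and only if $\bu$ and $\bv$ are ballot. Thus
$f\mapsto(z,w)$ is an affine bijection from the solution space of the
conservation equations to the space~\eqref{eqn.D}, and it carries the flow
polytope onto $P$. The linear parts of this map and of its inverse have integer
coefficients, so the two lattices correspond and volume is preserved.
\end{proof}

\subsection{Rotating the rows and the columns}

\begin{lemma}[Cycle lemma, {\cite{S}}]\label{lem.cycle}
Let $t_1,\ldots,t_p$ be real numbers with sum zero. At least one of the $p$
cyclic shifts of $(t_1,\ldots,t_p)$ is ballot. If $\sum_{i\in I}t_i\neq0$ for
every nonempty proper subset $I$ of $[p]$, then exactly one is.
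\end{lemma}

\begin{proof}
Extend the sequence periodically. The sums $S_r=t_1+\cdots+t_r$ then have period
$p$. The shift $(t_{r+1},\ldots,t_{r+p})$ has partial sums $S_{r+i}-S_r$, so it
is ballot if and only if $S_r$ is the minimum of $S_1,\ldots,S_p$. Under the
additional hypothesis, these $p$ numbers are distinct.
\end{proof}

\begin{theorem}\label{thm.main}
The polytope $D$ is the union of $ka$ congruent copies of $P$ which overlap only
in volume zero. Consequently,
$$\vol\calF_{\car{n+1}{k}}(x^k,y^{a},-kx-ay)
=\Cat(a,b)\cdot k^{b-1}x^b(kx+ay)^{a-1},$$
and in particular
$\vol\calF_{\car{n+1}{k}}(1,\ldots,1,-n)=\Cat(a,b)\cdot k^{b-1}\cdot n^{a-1}$.
\end{theorem}

\begin{proof}
Let $\rho$ shift the rows of $z$ cyclically by one place, leaving $w$ alone. Let
$\gamma$ shift both the columns of $z$ and the entries of $w$ cyclically by one
place, in the same direction. These maps permute coordinates and preserve $D$,
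so they generate a volume-preserving action of $\bbZ/k\bbZ\times\bbZ/a\bbZ$ on
$D$. From the definitions of $\bu$ and $\bv$,
$$\rho\hbox{ shifts $\bu$ and fixes $\bv$},\qquad\qquad
\gamma\hbox{ shifts $\bv$ and fixes $\bu$}.$$
By Lemma~\ref{lem.cycle}, applied once to $\bu$ and once to $\bv$, every point
of $D$ is sent into $P$ by some $\rho^r\gamma^s$. The pair
$(r,s)\in\bbZ/k\bbZ\times\bbZ/a\bbZ$ is unique unless
$$\sum_{i\in I}u_i=0\qquad\hbox{or}\qquad\sum_{j\in J}v_j=0$$
for some nonempty proper subset $I$ of $[k]$ or $J$ of $[a]$. Neither sum is
constant on $D$: the first changes when we move mass in $z$ from a row in $I$ to
a row outside $I$, and the second changes when we move mass in $w$ from an entry
in $J$ to an entry outside $J$. So the exceptional points lie in finitely many
hyperplane sections of $D$, which have volume zero.

Hence the $ka$ images of $P$ under the group cover $D$ and overlap only in
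volume zero. By Lemma~\ref{lem.coordinates} and Equation~\eqref{eqn.volD}, the
flow polytope has volume
$$\vol P=\frac{\vol D}{ka}=\Cat(a,b)\cdot k^{b-1}x^b(kx+ay)^{a-1}.$$
At $x=y=1$, we have $kx+ay=n$.
\end{proof}

\begin{example}
Let $k=2$, $n=4$ and $x=y=1$, so that $a=2$ and $b=3$. The entries of the
$2\times2$ matrix $z$ sum to $2$, and $w_1+w_2=4$. Thus $D$ is a tetrahedron
times a segment, and $\vol D=4!\cdot\frac{2^3}{3!}\cdot4=128$. Inside $D$, the
polytope $P$ is given by
$$z_{11}+z_{12}\leq1\qquad\hbox{and}\qquad w_1\leq1+z_{11}+z_{21}.$$
The map $\rho$ reverses only the first inequality, and $\gamma$ reverses only
the second. Therefore $\vol P=128/4=32=\Cat(2,3)\cdot2^2\cdot4$.
\end{example}

\begin{remark}
At $k=1$, only the columns rotate, and at $x=y=1$ we obtain the volume
$\frac{1}{n-1}\binom{2n-4}{n-2}\,n^{n-2}$ of the caracol polytope~\cite{BGHHKMY}.
At $k=n-1$, only the rows rotate. Then $D$ is a simplex, tiled by $n-1$ copies
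of a Pitman--Stanley polytope~\cite{PS}, each of volume $(n-1)^{n-3}$ at $x=1$.
\end{remark}

\section{Unit flow and the $k$-multicaracol graph}\label{sec.mcar}

Dropping the condition on $\bu$ gives the polytope
$$Q=\{(z,w)\in D\mid\bv\hbox{ is ballot}\},$$
which accounts for the other product formulas for volumes in~\cite{Y}.

\begin{defn}
The {\em $k$-multicaracol graph} $\mcar{a+2}{k}$ has vertex set
$\{0,1,\ldots,a+1\}$. It consists of the path $1\to\cdots\to a$ together with,
for each $j\in[a]$, the edge $(j,a+1)$ and $k$ parallel edges $(0,j)$.
\end{defn}

\begin{theorem}\label{thm.mcar}
The polytope $Q$ is the union of $P,\rho P,\ldots,\rho^{k-1}P$, and these
overlap only in volume zero. Each of the flow polytopes
$$\calF_{\mcar{a+2}{k}}(kx,y^a,-kx-ay)\qquad\hbox{and}\qquad
\calF_{\car{n+1}{k}}(kx,0^{k-1},y^a,-kx-ay)$$
maps onto $Q$ by a volume-preserving affine bijection, and so has volume
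$$k\cdot\vol P=\Cat(a,b)\cdot(kx)^b(kx+ay)^{a-1}.$$
\end{theorem}

\begin{proof}
Since $\rho$ fixes $\bv$, it preserves $Q$. By Lemma~\ref{lem.cycle}, some power
of $\rho$ sends any given point of $Q$ into $P$. The overlaps have volume zero
by Theorem~\ref{thm.main}.

For $\mcar{a+2}{k}$, let $z_{ij}$ be the flow on the $i$-th copy of $(0,j)$, let
$w_j$ be the flow on $(j,a+1)$, and let $h_1,\ldots,h_{a-1}$ be the flows along
the path, with $h_0=h_a=0$. The conservation equations are
$\sum_{i,j}z_{ij}=kx$ and $h_j-h_{j-1}=v_j$ for $j\in[a]$. As in
Lemma~\ref{lem.coordinates}, forgetting the $h_j$ is a volume-preserving affine
bijection onto $Q$.

For $\car{n+1}{k}$, use the coordinates of Lemma~\ref{lem.coordinates}. The only
change is in the first $k$ conservation equations, which now say that
$\sum_{i,j}z_{ij}=kx$ and $g_i=\sum_{p>i}\sum_j z_{pj}$. These $g_i$ are
nonnegative whenever $z$ is, so the image is again $Q$.
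\end{proof}

The formula for $\mcar{a+2}{k}$ is~\cite[Theorem 5.6]{Y}. Taking $x=1/k$ and
$y=0$ gives the Fuss-Catalan volumes of~\cite[Theorems 2.17 and 5.3]{Y}.

\begin{corollary}
For $n>k\geq1$ and $a=n-k$,
$$\vol\calF_{\car{n+1}{k}}(1,0,\ldots,0,-1)
=\vol\calF_{\mcar{a+2}{k}}(1,0,\ldots,0,-1)=\Cat(a,ka-1).$$
\end{corollary}

\begin{remark}
Yip observed that the $k$-caracol polytope projects into the $k$-multicaracol
polytope, and that their volumes differ by a factor of
$k$~\cite[Remarks 5.2 and 5.8]{Y}. She suggested looking for a $k$-to-$1$ map
between their unified diagrams, and for its geometric meaning.
Theorem~\ref{thm.mcar} gives such a map on the polytopes themselves, away from a
set of volume zero: rotate the labels of the parallel edges until $\bu$ becomes
ballot. We have not tried to transfer this map to unified diagrams.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} W.~Baldoni and M.~Vergne,
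{\em Kostant partitions functions and flow polytopes},
Transform. Groups {\bf 13} (2008), 447--469.

\bibitem{vB} M.~von Bell,
{\em A subdivision algebra for a product of two simplices via flow polytopes},
arXiv:2205.09168.

\bibitem{BGHHKMY} C.~Benedetti, R.~S.~Gonz\'alez D'Le\'on, C.~R.~H.~Hanusa,
P.~E.~Harris, A.~Khare, A.~H.~Morales, and M.~Yip,
{\em A combinatorial model for computing volumes of flow polytopes},
Trans. Amer. Math. Soc. {\bf 372} (2019), 3369--3404.

\bibitem{CPS} C.~Ceballos, A.~Padrol, and C.~Sarmiento,
{\em Dyck path triangulations and extendability},
J. Combin. Theory Ser. A {\bf 131} (2015), 187--208.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin,
{\em A problem of arrangements},
Duke Math. J. {\bf 14} (1947), 305--313.

\bibitem{JK} J.~Jang and J.~S.~Kim,
{\em Volumes of flow polytopes related to caracol graphs},
Electron. J. Combin. {\bf 27} (2020), no.~4, Paper P4.21.

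\bibitem{PS} J.~Pitman and R.~P.~Stanley,
{\em A polytope related to empirical distributions, plane trees, parking
functions, and the associahedron},
Discrete Comput. Geom. {\bf 27} (2002), 603--634.

\bibitem{S} F.~Spitzer,
{\em A combinatorial lemma and its application to probability theory},
Trans. Amer. Math. Soc. {\bf 82} (1956), 323--339.

\bibitem{Y} M.~Yip,
{\em A Fuss-Catalan variation of the caracol flow polytope},
arXiv:1910.10060.

\end{thebibliography}

\end{document}
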